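# A short proof that containment in MMSNP and monadic disjunctive Datalog is 2NExpTime-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourhis and Lutz proved that containment is 2NExpTime-complete for MMSNP, for monadic disjunctive Datalog, and for several languages of ontology-mediated queries. We give a short, elementary proof. The upper bound uses the forbidden patterns as they are given and rests on gluing structures at one point. All the lower bounds come from one reduction with one gadget.

## 1. Introduction

### 1.1 The theorem

An *instance* over a finite relational schema $\sigma$ is a finite set $I$ of $\sigma$-facts. The set of elements occurring in it is $\mathrm{adom}(I)$. A *monadic disjunctive Datalog (MDDLog) program* $\Pi$ is a finite set of rules
$$\alpha_1\vee\dots\vee\alpha_m\leftarrow\beta_1\wedge\dots\wedge\beta_n\qquad(m\ge0,\ n\ge1)$$
in which every head variable occurs in the body. We allow constants. Heads use only *auxiliary* symbols, which lie outside $\sigma$. These have arity at most one, except for a $k$-ary symbol $\mathsf{goal}$ that occurs only as the sole atom of a head.

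A tuple $\bar a\in\mathrm{adom}(I)^k$ belongs to $\Pi(I)$ if every model of the rules containing $I$ contains $\mathsf{goal}(\bar a)$. For $k=0$ we write $I\models\Pi$. Containment $\Pi_1\subseteq\Pi_2$ means that $\Pi_1(I)\subseteq\Pi_2(I)$ for all $I$. A *conjunctive query (CQ)* is a program consisting of one goal rule.

An *MMSNP sentence* has the form $\exists X_1\dots\exists X_l\,\forall\bar x\,\varphi$, where the auxiliary symbols $X_i$ are unary and $\varphi$ is a conjunction of implications. Each body is a conjunction of relational atoms and each head is a disjunction of $X_i$-atoms; either may be empty. Containment is implication on finite structures.

**Theorem A** (Bourhis and Lutz [6]). *The following containment problems are 2NExpTime-complete:*

1. *of an MDDLog program in a CQ;*
2. *of an MDDLog program in an MDDLog program;*
3. *of an MMSNP sentence in an MMSNP sentence.*

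Sections 2 and 3 prove Theorem A. Section 4 derives its extension to ontology-mediated queries (Theorem B), which is also from [6].

### 1.2 Previous proofs

Feder and Vardi [9] proved that MMSNP containment is decidable. Madelaine [12] characterised it by recolourings between normal forms.

Bourhis and Lutz determined the complexity. Their upper bound makes rules biconnected, changes the schema, reduces to a relativised emptiness problem, builds CSP templates, and applies the sparse incomparability lemma. Two more reductions remove answer variables and constants. Their lower bound builds a union of CQs using navigation gadgets and then turns it into one CQ using bit gadgets. One case of Theorem B needs a second, longer reduction.

Bodirsky, Madelaine and Mottet [5] reproved decidability using $\omega$-categorical structures and a Ramsey theorem of Hubička and Nešetřil [10]. Barsukov, Pinsker and Rydval [2] used structural Ramsey theory to obtain the 2NExpTime upper bound for the larger logic GMSNP. They take hardness from [6], and I know of no other proof of the lower bound.

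### 1.3 What is new

The contribution is the proof, not the statements.

* **Upper bound.** Proposition 4 characterises containment by the colourability of explicit test instances. It applies directly to disconnected rules, answer variables and constants. It needs no normal form, change of schema, CSP template or infinite structure. Its only combinatorial ingredient is the Erdős–Hajnal hypergraph, whose short existence proof is included.
* **Lower bound.** The program has four rule schemes. We first let the query contain disjunctions of two unary atoms, and then remove them all with one gadget. The result has a fixed schema and tree-shaped rule bodies, so it also gives every lower bound in Theorem B.

The only result quoted in the proof of Theorem A is the hardness of a standard tiling problem.

Several ideas are borrowed. Recolourings come from [9, 12], and recording rooted pieces of forbidden patterns is familiar from [3, 10]. Placing copies of a structure on the edges of a hypergraph is due to Nešetřil and Rödl [13]. From [6], which builds on [4], we keep the plan of storing coordinates at the leaves of trees and letting the CQ detect mismatches. Our gadget adapts a path-length trick of Lutz [11].

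## 2. The upper bound

### 2.1 Colouring problems

Fix a finite set $K$ of *constants* and a tuple $\bar a$ over $K$. In this section we consider only instances $I$ in which all entries of $\bar a$ occur. The *elements* of $I$ are the members of $\mathrm{adom}(I)\cup K$. Those outside $K$ are *free*. A reader interested only in MMSNP can ignore $K$ and $\bar a$.

A *pattern* is a finite set of atoms over variables and constants. A *match* of it in a set of facts is an assignment to its variables that turns every atom into one of the facts.

A *colouring problem* $C=(\mathcal X,\Gamma,\mathcal F)$ consists of a finite set $\mathcal X$ of new unary symbols, a set $\Gamma\subseteq2^{\mathcal X}$ of *colours*, and a finite set $\mathcal F$ of *forbidden* patterns over $\sigma\cup\mathcal X$. A *coloured instance* arises by giving each element $b$ of an instance a colour and adding $X(b)$ for each $X$ in that colour. It is *proper* if no forbidden pattern has a match in it. We write $C\subseteq C'$ if every instance with a proper $C$-colouring has a proper $C'$-colouring.

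**Sentences.** Let $\mathcal X$ contain $X$ and $\overline X$ for each auxiliary symbol $X$. Let the colours be the sets containing exactly one member of each such pair. The *violation* of an implication consists of its body together with $\overline X(t)$ for each head atom $X(t)$. Forbidding the violations turns an MMSNP sentence into a colouring problem. (Take $K=\emptyset$, or one spare constant if domains must be nonempty. Further isolated elements can copy the colour of any element.)

**Programs.** Given $\Pi_1,\Pi_2$ and $\bar a$, let $K$ consist of their constants, the entries of $\bar a$, and a spare constant $o$. Read nullary auxiliary atoms $X()$ other than $\mathsf{goal}$ as $X(o)$. Define $C(\Pi_i,\bar a)$ with colours as above, omitting $\mathsf{goal}$, and forbid:

* the violation of each non-goal rule;
* the body of each goal rule, under the substitution (if there is one) that turns its head into $\mathsf{goal}(\bar a)$.

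A model containing $I$ but not $\mathsf{goal}(\bar a)$ gives a proper colouring of $I$. Conversely, a proper colouring gives such a model once the goal rules are applied. Hence
$$\Pi_1\subseteq\Pi_2\iff C(\Pi_2,\bar a)\subseteq C(\Pi_1,\bar a)\text{ for all }\bar a .$$

It remains to decide $C\subseteq C'$ for given problems $C=(\mathcal X,\Gamma,\mathcal F)$ and $C'=(\mathcal X',\Gamma',\mathcal F')$. Unless stated otherwise, colourings refer to $C$.

### 2.2 Three lemmas

Let $*$ be a special variable. A *piece* is obtained by taking a subset of a pattern in $\mathcal F$, or a single atom $X(x)$ with $X\in\mathcal X$, and replacing any number of its variables by constants or by $*$. Taking a subset of a piece and making further replacements gives a piece again.

A piece *holds at* $b$ if it has a match sending $*$, if present, to $b$. In a coloured instance:

* the *type* of a free element is the set of pieces that hold at it;
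* the *base* is the set of pieces without $*$ that have a match.

The type of an element determines its colour. The base determines the colours of the constants, and whether the instance is proper.

**Lemma 1 (gluing).** *Let $A$ and $B$ be coloured instances with the same base. Suppose that they share no free element, or exactly one, $a$, which has the same type in both. Then $A\cup B$ has the same base, and every free element keeps its type.*

*Proof.* Let $h$ match a piece $p$ in $A\cup B$ and send $*$, if present, to a free element of $A$. By symmetry, it suffices to match $p$ in $A$ without moving $*$.

Let $p'$ consist of the atoms that $h$ does not send to facts of $A$. They are sent to facts of $B$. So any term of $p'$ sent to an element of $A$ is sent to a constant or to $a$. Replace it by that constant or by $*$, respectively. The resulting piece belongs to the base of $B$ or to the type of $a$ in $B$. It therefore has a match $g$ in $A$ that sends $*$, if present, to $a$.

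The variables that $h$ sends outside $A$ occur only in $p'$. Redefining $h$ to agree with $g$ on them gives the required match. ∎

Let $N\ge2$ bound the number of pieces, the arities, and the lengths of the lists $\sigma,K,\mathcal X,\mathcal X',\mathcal F,\mathcal F'$ when written out. A match of a piece or a forbidden pattern then uses at most $N$ facts and elements in total. Call a coloured instance *small* if it has at most $4N^3$ $\sigma$-facts.

**Lemma 2 (shrinking).** *Let $Z$ be a set of at most $N$ elements and $\sigma$-facts of a coloured instance $A$. There is a small coloured instance $A_0\subseteq A$ that contains $Z$, has the same base, and gives the free elements of $Z$ the same types.*

*Proof.* Choose one witnessing match for each piece in the base, and for each piece in the type of each free element of $Z$. Collect the facts and elements that these matches use, together with $Z$ and the entries of $\bar a$. This gives at most $N^2+N^3+2N\le4N^3$ objects. Keep the $\sigma$-facts among them. For each collected element that occurs in a $\sigma$-fact of $A$, also keep one such fact. Colour as in $A$. ∎

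**Lemma 3** (Erdős and Hajnal [8]). *For all $m\ge2$ and $\kappa,g\ge1$ there is a finite $m$-uniform hypergraph such that*

1. *every colouring of its vertices with $\kappa$ colours has a monochromatic edge;*
2. *any $g$ or fewer edges can be ordered so that each meets the union of the earlier ones in at most one vertex.*

*Proof.* Put $\delta=\kappa^{-m}$ and fix an integer $c\ge 1$ with $\kappa(1-\delta)^c<1$. Draw $cn$ tuples independently and uniformly from $\{1,\dots,n\}^m$.

For $1\le j\le g$, call a set of $j$ draws *crowded* if it covers at most $j(m-1)$ vertices. At least $j$ of its $jm$ entries must then repeat an earlier entry, which has probability at most $2^{jm}(jm/n)^j$. There are at most $(cn)^j$ sets of $j$ draws. So the expected number of crowded sets is at most some integer $d$ independent of $n$. With probability at least $1/2$ there are at most $2d$ of them.

Under a fixed colouring, each draw is monochromatic with probability at least $\delta$. So the probability that some colouring has at most $2d$ monochromatic draws is at most $\kappa^n(cn)^{2d}(1-\delta)^{cn-2d}$, which tends to $0$.

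For large $n$, some outcome therefore has at most $2d$ crowded sets and more than $2d$ monochromatic draws under every colouring. Delete one draw from each crowded set. The remaining draws have $m$ distinct entries (take $j=1$). They are our edges, and (1) holds.

Among any $j\le g$ edges, one shares at most one vertex with the union of the others. Otherwise count the covered vertices by dividing each equally among the edges containing it. Each edge receives at most $(m-2)+\frac12+\frac12$, so the set is crowded. Putting such an edge last and repeating gives (2). ∎

### 2.3 The criterion

Let $\beta$ be the base of a proper coloured instance. Let $W_\beta$ be the union of copies of all small coloured instances with base $\beta$, taken up to renaming of free elements and made disjoint outside $K$. By Lemma 2 there is at least one such instance. By Lemma 1, $W_\beta$ has base $\beta$, and each free element has the type it had in its own copy.

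**Proposition 4.** *$C\subseteq C'$ if and only if the instance underlying each $W_\beta$ has a proper $C'$-colouring in which free elements of equal type have equal colours.*

*Proof.* **If.** Let $A$ be a proper coloured instance with base $\beta$. By Lemma 2, every type occurring in $A$ occurs in $W_\beta$. Give each free element of $A$ the $C'$-colour of its type, and give each constant its $C'$-colour in $W_\beta$.

Suppose that a pattern of $\mathcal F'$ has a match under this colouring. Apply Lemma 2 to the elements and $\sigma$-facts of the match. A copy of the resulting $A_0$ lies in $W_\beta$. There the matched free elements have the same types as in $A$, and hence the same $C'$-colours. So the pattern has a match in the $C'$-colouring of $W_\beta$, a contradiction.

**Only if.** Let $W=W_\beta$. Apply Lemma 3 with $m$ at least the number of free elements of $W$, with $g=N$, and with $\kappa$ the number of partial functions from types to $\Gamma'$.

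For each edge $e$, choose an injection $\iota_e$ from the free elements of $W$ into $e$. Let $W_e$ be the copy of $W$ in which each free element $w$ is renamed
$$(\iota_e(w),\ \text{type of }w).$$
Let $U=\bigcup_eW_e$. This is a coloured instance, because types determine colours.

Take at most $N$ edges, ordered as in Lemma 3(2). Each copy has at most one element above any vertex, so it shares at most one free element with the earlier copies. By Lemma 1 and induction, the union of these copies has base $\beta$, and each of its elements $(v,t)$ has type $t$. In particular, the union is proper. Any match of a forbidden pattern in $U$ would lie in such a union. Hence $U$ is proper.

Since $C\subseteq C'$, the instance underlying $U$ has a proper $C'$-colouring $\chi$. Colour each vertex $v$ of the hypergraph by the partial function $t\mapsto\chi(v,t)$. Some edge $e$ is monochromatic. On $W_e$, the colouring $\chi$ is proper, and the colour of a free element depends only on its type. ∎

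**Upper bounds in Theorem A.** A small coloured instance has a description of length $\mathrm{poly}(N)$. So in time $2^{\mathrm{poly}(N)}$ we can list them all, compute bases and types by brute force, and build every $W_\beta$. We then guess the colourings in Proposition 4 and check them by brute force within the same bound.

Let $\Pi_1,\Pi_2$ have sizes $n_1,n_2$. Each forbidden pattern of $C(\Pi_2,\bar a)$ has at most $2^{n_2}(|K|+2)^{n_2}$ pieces, so we can take $N=(n_1+n_2)^{O(n_2)}$. This also bounds the number of tuples $\bar a$, up to renaming elements that the programs do not mention. Containment is therefore decidable in nondeterministic time
$$2^{(n_1+n_2)^{O(n_2)}} .$$
As in [6], this is doubly exponential in $n_2$ and singly exponential in $n_1$. The same count applies to MMSNP sentences. ∎

## 3. The lower bound

### 3.1 Tilings

The following problem is 2NExpTime-hard, by the standard encoding of Turing machine computations in tilings [7]. The input is a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$, a tile $t_0$, and a number $n$ in unary. The question is whether there is a map $f:\{0,\dots,2^{2^n}-1\}^2\to\Theta$ with $f(0,0)=t_0$ such that, wherever defined,
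$$(f(i,j),f(i+1,j))\in H\quad\text{and}\quad(f(i,j),f(i,j+1))\in V .$$
(A prescribed initial segment of a row reduces to a prescribed corner: use fresh copies of its tiles, each forcing the next.)

Put $m=n+1$. Identify the cell $(i,j)$ with the binary word of length $2^m$ that lists the $2^n$ bits of $i$ and then those of $j$, most significant first. For binary relations $X,Y$ on words, let $XY=\{(uu',vv'):(u,v)\in X,\ (u',v')\in Y\}$. For $h<n$ define
$$
\begin{aligned}
\mathsf{Eq}_0&=\{(0,0),(1,1)\},&\mathsf{Eq}_{h+1}&=\mathsf{Eq}_h\mathsf{Eq}_h,\\
\mathsf{Wrap}_0&=\{(1,0)\},&\mathsf{Wrap}_{h+1}&=\mathsf{Wrap}_h\mathsf{Wrap}_h,\\
\mathsf{Inc}_0&=\{(0,1)\},&\mathsf{Inc}_{h+1}&=\mathsf{Eq}_h\mathsf{Inc}_h\ \cup\ \mathsf{Inc}_h\mathsf{Wrap}_h .
\end{aligned}
$$
On words of length $2^h$, these are equality, the single pair $(1\cdots1,\,0\cdots0)$, and binary increment. Finally put
$$\mathsf{Right}=\mathsf{Inc}_n\mathsf{Eq}_n,\qquad\mathsf{Up}=\mathsf{Eq}_n\mathsf{Inc}_n,\qquad\mathsf{Back}=\mathsf{Wrap}_n\mathsf{Wrap}_n .$$

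Call these three the *step relations*, and their members *steps*. Their *allowed* pairs of tiles are $H$, $V$ and $\Theta\times\{t_0\}$, respectively. A tiling is exactly a map from cells to tiles that gives every step an allowed pair. No step is a loop. Thanks to $\mathsf{Back}$, every cell is both the source of a step and the target of a step.

### 3.2 A reduction with disjunctions in the query

We use binary symbols $\mathsf{child},\mathsf{src},\mathsf{tgt}$ and six unary *flags*: $L,R$ for left and right children, $S_0,S_1$ for source bits, and $T_0,T_1$ for target bits. The auxiliary symbols are the tiles and the names of the relations in Section 3.1. The program $\Pi_0$ has four kinds of rules.

1. For $X\in\{\mathsf{Eq}_0,\mathsf{Wrap}_0,\mathsf{Inc}_0\}$ and $(a,b)\in X$:
$$X(x)\leftarrow S_a(x)\wedge T_b(x).$$
2. For each product $XY$ in the definition of a relation $Z$:
$$Z(x)\leftarrow\mathsf{child}(x,y)\wedge L(y)\wedge X(y)\wedge\mathsf{child}(x,z)\wedge R(z)\wedge Y(z).$$
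3. For all step relations $X,Y$:
$$\textstyle\bigvee_{t\in\Theta}t(c)\leftarrow X(e)\wedge\mathsf{tgt}(e,c)\wedge Y(e')\wedge\mathsf{src}(e',c).$$
4. For each step relation $X$ and each pair $(t,t')$ not allowed for it:
$$\mathsf{goal}\leftarrow X(e)\wedge\mathsf{src}(e,c)\wedge t(c)\wedge\mathsf{tgt}(e,c')\wedge t'(c').$$

Let $q_0$ be the existential closure of
$$
\begin{aligned}
&\mathsf{tgt}(x_0,c)\wedge\mathsf{src}(y_0,c)\wedge\bigwedge_{i=1}^m\big(\mathsf{child}(x_{i-1},x_i)\wedge\mathsf{child}(y_{i-1},y_i)\big)\\
&\wedge\ \bigwedge_{i=1}^m\big((L(x_i)\vee R(y_i))\wedge(R(x_i)\vee L(y_i))\big)\\
&\wedge\ (T_0(x_m)\vee S_0(y_m))\wedge(T_1(x_m)\vee S_1(y_m)).
\end{aligned}
$$
It looks for a step into $c$ and a step out of $c$ that disagree about a bit of $c$. The second line expresses that two branches take the same turns. The third expresses that they end in different bits.

Let $G$ be the following instance. It has one element for each cell. For each step $(u,v)$ it has a fresh complete binary $\mathsf{child}$-tree of height $m$, whose root $e$ satisfies $\mathsf{src}(e,u)$ and $\mathsf{tgt}(e,v)$. Left children carry $L$ and right children carry $R$. The $j$-th leaf also carries $S_{u_j}$ and $T_{v_j}$.

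**Lemma 5.**

* (a) *If a tiling exists, every instance satisfying $\Pi_0$ satisfies $q_0$.*
* (b) *If no tiling exists, then $G\models\Pi_0$ and $G\not\models q_0$.*

*Proof.* (a) Let $f$ be a tiling and suppose $I\not\models q_0$. Close $I$ under rules 1 and 2. A derivation of a fact $X(e)$ is a complete binary tree mapped into $I$, not necessarily injectively. By induction, the rules used at its leaves *spell* a pair of words in $X$.

Let $c$ be an element at which the body of a rule 3 holds. Take any step $(u,v)$ spelled at an $e$ with $\mathsf{tgt}(e,c)$, and any step $(u',v')$ spelled at an $e'$ with $\mathsf{src}(e',c)$. Then $v=u'$: otherwise, following the two derivations to a position where $v$ and $u'$ differ would satisfy $q_0$. Steps of both kinds exist, so all these words $v$ and $u'$ equal a single word $w(c)$.

Give each such $c$ the tile $f(w(c))$, and assign no other tiles. This satisfies rules 3. If the body of a rule 4 held, a derivation of $X(e)$ would spell $(w(c),w(c'))\in X$. Then $f$ would give this step a pair that is not allowed. So we have a model without $\mathsf{goal}$, and $I\not\models\Pi_0$.

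(b) In any model containing $G$, the root of the tree of each $X$-step satisfies $X$. By rules 3, every cell has a tile. Choose one tile per cell. The result is not a tiling, so some rule 4 gives $\mathsf{goal}$.

In a match of the first line of $q_0$ in $G$, the variable $c$ denotes a cell. The second line forces $x_m$ and $y_m$ to be leaves at the same position $j$. The target bit of $x_m$ and the source bit of $y_m$ then both equal the $j$-th bit of $c$. So the third line fails. ∎

### 3.3 Removing the disjunctions

The idea is to give every element a pendant *joker* carrying all six flags. Suppose $x$ and $y$ are at distance $d$. A walk of length $d+1$ can connect $x$ to the joker of $y$, or the joker of $x$ to $y$. It cannot connect the two jokers.

The new schema has one binary symbol $r$. Its unary symbols are the flags, a symbol $O$, and symbols $E^1,E^2$ for each $E\in\{\mathsf{child},\mathsf{src},\mathsf{tgt}\}$. Write
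$$x\sim y\quad\text{for}\quad\exists z\,(r(x,z)\wedge r(y,z)),$$
and write $\sim^d$ for the $d$-fold composition. In every instance, $\sim$ is symmetric, and $x\sim y$ implies $x\sim x$. Define
$$
\begin{aligned}
\mathsf{node}(x)&:=O(x)\wedge\exists x'\Big(x\sim x'\wedge\bigwedge_{\text{flags }A}A(x')\Big),\\
\widehat E(x,y)&:=\mathsf{node}(x)\wedge\mathsf{node}(y)\wedge\exists u,v\,\big(x\sim u\sim v\sim y\wedge E^1(u)\wedge E^2(v)\big).
\end{aligned}
$$

Obtain $\Pi$ and $q$ from $\Pi_0$ and $q_0$ by replacing each binary atom $E(x,y)$ by $\widehat E(x,y)$. In the query, also replace each disjunction $A(x_i)\vee B(y_i)$ by
$$\exists u,v\,\big(x_i\sim u\wedge A(u)\wedge u\sim^{d_i+1}v\wedge B(v)\wedge v\sim y_i\big),\qquad d_i=3(2i+2).\tag{$\dagger$}$$
Use fresh variables for every occurrence. Then $\Pi$ is a Boolean MDDLog program, $q$ is a Boolean CQ, and both are computable in polynomial time.

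**Lemma 6.** *$\Pi\subseteq q$ if and only if a tiling exists.*

*Proof.* For an instance $J$ over the new schema, let $J_0$ consist of the flag facts of $J$ and all facts $E(a,b)$ with $J\models\widehat E(a,b)$. By construction, $J\models\Pi$ if and only if $J_0\models\Pi_0$.

Suppose a tiling exists and $J\models\Pi$. By Lemma 5(a), some assignment satisfies $q_0$ in $J_0$. It links $x_i$ to $y_i$ by $2i+2$ binary facts, so $x_i\sim^{d_i}y_i$ in $J$. If $A(x_i)$ holds, satisfy $(\dagger)$ by taking $u=x_i$ and taking for $v$ the witness of $\mathsf{node}(y_i)$. The case of $B(y_i)$ is symmetric. Thus $J\models q$.

Suppose no tiling exists. Turn $G$ into an undirected labelled graph as follows:

* mark the original elements with $O$, keeping their flags;
* replace each fact $E(a,b)$ by a path $a,u,v,b$, with new vertices $u$ and $v$ marked $E^1$ and $E^2$;
* attach to each original element a new leaf, its joker, carrying all flags.

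Let $J$ consist of these labels and the facts $r(v,e)$ for every edge $e$ and each endpoint $v$ of $e$. In $J$, the relation $\sim$ means "equal or adjacent vertices". Hence $\widehat E$ defines exactly the $E$-facts of $G$. So $J_0\supseteq G$, and $J\models\Pi$ by Lemma 5(b).

Suppose $q$ had a match in $J$. It would satisfy the first line of $q_0$ in $G$. The roots $x_0$ and $y_0$ are distinct, because no step is a loop. They are not adjacent in $G$, but share the neighbour $c$. So $x_i$ and $y_i$ are at distance exactly $d_i$ in the new graph.

Since $G\not\models q_0$, some disjunction $A(x_i)\vee B(y_i)$ fails. The only neighbour of an original element that carries a flag is its joker. Thus $u$ and $v$ in $(\dagger)$ are the jokers of $x_i$ and $y_i$. They are at distance $d_i+2$, contradicting $u\sim^{d_i+1}v$. Hence $J\not\models q$. ∎

This proves hardness in parts 1 and 2 of Theorem A. Replacing the goal heads by empty heads turns $\Pi$ and $q$ into MMSNP sentences equivalent to $\neg\Pi$ and $\neg q$. Since $\Pi\subseteq q$ if and only if $\neg q$ implies $\neg\Pi$, part 3 follows. **This completes the proof of Theorem A.**

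## 4. Ontology-mediated queries

We use standard description logic notation [1]. An *ontology-mediated query* $Q=(\mathcal T,\sigma,q)$ consists of a TBox, a schema of concept and role names, and a union of CQs (UCQ). A tuple $\bar a$ over $\mathrm{adom}(I)$ belongs to $Q(I)$ if $q(\bar a)$ holds in every model of $\mathcal T$ containing $I$. As in [6], $q$ may not use a role that has a transitive subrole. Every role counts as a subrole of itself.

**Theorem B** (Bourhis and Lutz [6]). *Containment is 2NExpTime-complete within each of $(\mathcal{ALC},\mathrm{UCQ})$, $(\mathcal{ALCI},\mathrm{CQ})$ and $(\mathcal{SHI},\mathrm{UCQ})$, even when the two TBoxes are equal. So is containment of an $(\mathcal{ALC},\mathrm{UCQ})$ query in a CQ.*

### 4.1 Lower bounds

The program $\Pi$ of Section 3.3 can be expressed in two ways.

* In $(\mathcal{ALC},\mathrm{UCQ})$, use the axioms $\top\sqsubseteq X\sqcup\overline X$ for its unary auxiliary symbols. The query is the union of its forbidden patterns from Section 2.1.
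* In $(\mathcal{ALCI},\mathrm{CQ})$, note that every rule body is a tree and every head has at most one variable. Each rule is therefore a concept inclusion whose left side is built with $\sqcap$, $\exists r$ and $\exists r^-$. Replace $\mathsf{goal}$ by a concept name $D$ and use the query $\exists x\,D(x)$.

For either TBox $\mathcal T$, every instance extends to a model without new $\sigma$-facts. So $(\mathcal T,\sigma,q)$ is equivalent to the CQ $q$, and Lemma 6 gives all the lower bounds.

### 4.2 Upper bound

It suffices to treat $(\mathcal{SHI},\mathrm{UCQ})$. Fix $Q$ and $\bar a$, and let $K$ consist of the entries of $\bar a$ and a spare constant $o$. We express $\bar a\notin Q(I)$ as a colouring problem. The translation is in the spirit of [3] and uses type elimination [14].

**Normalising the TBox.** Name subconcepts in the usual way, so that each concept inclusion has one of the forms
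$$A_1\sqcap A_2\sqsubseteq B_1\sqcup B_2,\qquad A\sqsubseteq\forall R.B,\qquad A\sqsubseteq\exists R.B .$$
In the first form, some names may be absent. For each axiom $A\sqsubseteq\forall R.B$ and each transitive subrole $P$ of $R$, add $A\sqsubseteq\forall P.Z$, $Z\sqsubseteq\forall P.Z$ and $Z\sqsubseteq B$, with $Z$ fresh. Then drop the transitivity axioms.

This preserves answers. In a model of the old TBox, interpret $Z$ as the set of $P$-successors of elements of $A$. In a model of the new TBox, enlarge each role by the transitive closures of its transitive subroles. This gives a model of the old TBox and leaves the roles of $q$ unchanged.

Introduce $\overline A$ for each concept name $A$. Let $\mathcal F$ consist of the disjuncts of $q(\bar a)$, the patterns $\{A(x),\overline A(x)\}$, and the violations of the axioms of the first two forms. Close $\mathcal F$ under replacing the role in an atom by a subrole. Each pattern has at most $\ell=O(|q|)$ atoms.

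A *star* is formed by choosing $A(*)$ or $\overline A(*)$ for each concept name $A$. For each axiom $A\sqsubseteq\exists R.B$ with $A(*)$ chosen, it also contains $R(*,y)$ and $B(y)$, with $y$ fresh. A structure is *saturated* if some star holds at each element. Then:

> $\bar a\notin Q(I)$ if and only if $I$ extends to a nonempty, possibly infinite, saturated structure with no match of a pattern in $\mathcal F$.

Indeed, a countermodel is such a structure, with $\overline A$ the complement of $A$. Conversely, such a structure becomes a countermodel when closed under the role inclusions.

**Summarising the new elements.** A *twig* is a subset of a pattern in $\mathcal F$ in which all constants and any number of variables are replaced by $*$. Let $\tau_M(b)$ be the set of twigs that hold at $b$ in $M$. Suppose $\lambda$ labels some elements of a structure $J$ by sets of twigs. Let $J[\lambda]$ be $J$ with a fresh copy of each twig in $\lambda(b)$ attached at $b$, by identifying $*$ with $b$.

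We use the following replacement principle.

> **(R)** Suppose instead that we attach at each labelled $b$ an otherwise disjoint structure $M_b$ with $\tau_{M_b}(b)\subseteq\lambda(b)$. If a pattern of $\mathcal F$ has a match in the result, it has one in $J[\lambda]$. If a twig holds in the result at an element of $J$, it holds there in $J[\lambda]$.

To see this, take the atoms that the match sends into $M_b$, and replace the terms sent to $b$ by $*$. They form a twig in $\lambda(b)$, so they can be sent to its attached copy.

Call a family $\Gamma$ of sets of twigs *self-supporting* if, for each $t\in\Gamma$, there are a star $s_t$ and a labelling $\lambda_t$ of its non-root elements by members of $\Gamma$ such that
$$\tau_{s_t[\lambda_t]}(*)\subseteq t .$$
Let $\Gamma$ be the largest such family. It is computed by starting with all sets of twigs and repeatedly deleting those without support.

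**Lemma 7.** *$\bar a\notin Q(I)$ if and only if the elements of $I$ have a labelling $\lambda$ by members of $\Gamma$ such that no pattern of $\mathcal F$ has a match in $I[\lambda]$.*

*Proof.* Let $M\supseteq I$ be nonempty and saturated, with no match of a pattern in $\mathcal F$. Match a star $s$ at an element $b$, and label its non-root elements by the sets $\tau_M$ of their images. With this labelling $\lambda$, the structure $s[\lambda]$ maps homomorphically to $M$, with $*\mapsto b$. So the sets $\tau_M(b)$ form a self-supporting family, and they all lie in $\Gamma$.

Now label $I$ by $\tau_M$. If $o$ is absent from $M$, give it the label of any element of $M$. Then $I[\lambda]$ maps homomorphically to $M$, fixing $\bar a$. So it has no match of a pattern in $\mathcal F$.

Conversely, let $\lambda$ be given. For $t\in\Gamma$, let $M_t^0$ be a bare root. Let $M_t^{d+1}$ be $s_t$ with a copy of $M^d_{\lambda_t(y)}$ attached at each non-root element $y$. By (R) and induction, only twigs in $t$ hold at the root of $M_t^d$. Since matches are finite, the same is true of the increasing union $M_t=\bigcup_dM_t^d$, which is saturated.

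Attach a copy of $M_{\lambda(b)}$ at each element $b$ of $I$. The result is nonempty and saturated. By (R), it has no match of a pattern in $\mathcal F$. ∎

**The colouring problem.** Take the twigs as unary symbols and $\Gamma$ as the set of colours. *Expand* a pattern over $\sigma$ and these symbols by replacing each atom $p(x)$, for a twig $p$, by a fresh copy of $p$ attached at $x$. Forbid every pattern with at most $\ell$ atoms whose expansion has a match of a pattern in $\mathcal F$.

Such a match in $I[\lambda]$ uses at most $\ell$ facts. Each comes from one fact of $I$ or from one attached twig. Hence the proper colourings are exactly the labellings in Lemma 7.

Apply this to both queries. Let $n$ be the total input size, and let $\ell$ serve for both queries. There are at most $2^{\mathrm{poly}(\ell\log n)}$ twigs, forbidden patterns, pieces of these patterns, and tuples $\bar a$, up to renaming. So Section 2 applies with $N=2^{\mathrm{poly}(\ell\log n)}$. Both colouring problems can be computed by brute force in time $2^{\mathrm{poly}(N)}$. Proposition 4 then decides containment in nondeterministic time $2^{2^{\mathrm{poly}(\ell\log n)}}$. This proves Theorem B. ∎
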